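\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,mathtools,enumitem,hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\W}{\mathbf{W}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{defi}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\title[Large deviations for the wave kinetic limit]{Large deviations for the wave kinetic limit of the cubic Schr\"odinger equation with phase noise}
\author{Claude}
\date{Autonomous unpublished manuscript}
\allowdisplaybreaks

\begin{document}
\begin{abstract}
We study the frequency-truncated cubic Schr\"odinger equation on a large torus, with Gaussian data and a small noise on the phases of the Fourier modes. Guioth, Bouchet and Eyink predicted an action functional for the probability that the spectrum departs from the wave kinetic equation. We work in a joint limit in which the volume diverges, the noise may vanish, and the coupling is at most a fixed negative power of the volume. We prove that the predicted action is the exact exponential rate at every path of finite action in a neighborhood of a kinetic solution, on any time interval on which that solution stays bounded. We also prove that the prediction is false globally. Far from kinetic solutions, a modulation of the spectrum at the lattice scale produces some paths at a strictly lower cost.
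\end{abstract}
\maketitle

\section{Introduction}
This article determines the exponential probability of atypical evolutions of the spectrum in a model of weak wave turbulence. Our tools are averaging over the fast phases and an exponential test function built from a weak regularity lemma.

To fix the model, let $d\geq 2$, let $D$ be the closed unit ball of $\R^d$, and for $L\in\mathbb N$ put $N=L^d$ and $\Lambda=D\cap L^{-1}\Z^d$. We consider the system
\begin{align}\label{eq:nls}
da_k=-\frac{i}{\lambda^2}|k|^2a_k\,dt-\frac{i}{\lambda N}\sum_{k_1+k_2=k_3+k}a_{k_1}a_{k_2}\bar a_{k_3}\,dt-\frac{i}{\lambda}\sqrt{\frac{\gamma}{2}}\,a_k\circ dW^k_t,\qquad k\in\Lambda,
\end{align}
where $t\in[0,T]$, all indices lie in $\Lambda$, and the $W^k$ are independent real Brownian motions. This is the Galerkin truncation of $i\partial_s\psi=-\Delta\psi+\lambda|\psi|^2\psi$ on the torus of side $2\pi L$, with $\psi=N^{-1/2}\sum_ka_ke^{ik\cdot x}$, written in the kinetic time $t=\lambda^2s$. The last term is a noise of intensity $\gamma$ that acts only on the phases. The mass $\sum_k|a_k|^2$ is conserved, so solutions are global.

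We are interested in the empirical spectrum $J_t(k)=|a_k(t)|^2$ as $L\to\infty$ and $\lambda,\gamma\to0$. The actions $J_t(k)$ are the slow variables and the phases are the fast ones.

Wave turbulence theory, which goes back to Peierls \cite{Peierls} and is used in oceanography, optics and plasma physics \cite{Nazarenko}, predicts that the spectrum follows the wave kinetic equation. This typical behavior is now well understood. After the equilibrium result of Lukkarinen and Spohn \cite{LS}, Deng and Hani derived the kinetic equation from the deterministic Schr\"odinger equation \cite{DH1}, proved propagation of chaos \cite{DH2}, and reached the whole lifespan of the kinetic solution \cite{DH3}. For three-wave systems with a noise on the phases, Faou \cite{Faou} derived the linearized kinetic equation and Staffilani and Tran \cite{ST} the nonlinear one. For damped and driven systems in which the coupling is sent to zero before the volume diverges, see \cite{DKMV}.

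Much less is known about atypical behavior. By a formal expansion, Guioth, Bouchet and Eyink \cite{GBE} predicted that the spectrum follows a prescribed path $n$ with probability $e^{-NI(n)}$, for an explicit action $I$, and they raised the question of a rigorous proof. They write out the three-wave case. The four-wave case is used by Douet and Bouchet \cite{DB}, and linear waves in a random medium are treated in \cite{OGB}, again at a formal level. We decide this question for the system \eqref{eq:nls}, in the regime $\lambda\leq N^{-8}$. Our main result, Theorem \ref{thm:main}, states that $I$ is the exact rate near every bounded kinetic solution, with no restriction on the size of the solution or on $T$. Theorem \ref{thm:laplace} identifies the limiting cumulant generating functional for small observables.

The restriction to a neighborhood is necessary. In Section \ref{S:example} we construct a smooth path whose true cost is strictly smaller than $I$ (Theorem \ref{thm:failure}). The reason is also the main obstacle to the upper bound. The strength of the fluctuations is a quartic sum over $k_1+k_2=k_3+k_4$, and the coarse-grained spectrum does not control such a sum. Placing a fraction $h$ of the mass on a sublattice of index $j$ costs $O(hN)$ and is invisible after coarse-graining, but it contributes a term of order $jh^4$, with $j$ arbitrary. So the superexponential replacement on which the classical method \cite{KOV} rests is false here. We show instead that, for small deviations, every hidden structure of this kind costs more than it gains.

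We know of no earlier rigorous large deviation asymptotics for the kinetic evolution of the spectrum of a nonlinear wave system, with or without noise. The rogue wave estimates of \cite{GGKS} concern a different quantity, the maximum of $|\psi|$. The closest result is that of Bodineau, Gallagher, Saint-Raymond and Simonella \cite{BGSS} for hard spheres, where cumulant expansions give the rate function for short times, on solutions of a biased Boltzmann equation. Heydecker \cite{Heydecker} found a counterexample to the predicted rate function for Kac's model. There the paths violate energy conservation and the predicted lower bound fails. In our example all conservation laws hold, and it is the predicted upper bound that fails. We stress that our results use the noise and the bound on $\lambda$. The deterministic equation, in the scaling considered in \cite{GBE}, is not covered.

The paper proceeds as follows. Section \ref{S:notation} contains the notation, the assumptions and the averaged generator. The results are stated in Section \ref{S:results}, and Section \ref{S:example} gives the counterexample. Section \ref{S:forms} relates $I$ to other forms of the action. Section \ref{S:averaging} carries out the averaging over the phases. The lower and upper bounds are proved in Sections \ref{S:lower} and \ref{S:upper}, and Section \ref{S:conclusions} lists open problems. Appendices \ref{A:kernel} and \ref{A:bohr} contain the deterministic estimates.

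\section{Notation, Assumptions, and the Averaged Generator}\label{S:notation}
The parameters $\lambda$ and $\gamma$, and a coarse-graining length $\ell$, depend on $L$. Throughout the paper we assume:
\begin{enumerate}[label=(A\arabic*)]
\item\label{A1} The $a_k(0)$ are independent centered circular complex Gaussian variables, independent of the noise, with $\E|a_k(0)|^2=n_{\rm in}(k)$. The function $n_{\rm in}\in C(D)$ is strictly positive.
\item\label{A2} $\gamma\in(0,1]$ and $\gamma\to\gamma_*\in[0,1]$. Moreover $\ell L\in\mathbb N$, $\ell/\gamma\to0$, and $\ell\geq L^{-1+c_0}$ for some $c_0>0$.
\item\label{A3} $0<\lambda\leq N^{-8}$.
\end{enumerate}
The main case is $\gamma_*=0$, which gives exact resonances. It includes $\gamma=L^{-b}$ for every $b\in(0,1)$. Assumption \ref{A3} is used only in Lemma \ref{lem:averaging}, and we have not optimized the exponent. We always take $L$ large, so that $N^{-1/2}\leq L^{-1}\leq\ell\leq\gamma$.

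Functions on $D$ are identified with their restrictions to $\Lambda$, and $\av f=N^{-1}\sum_{k\in\Lambda}f(k)$. Divide $L^{-1}\Z^d$ into cubes of $V=(\ell L)^d$ points. A \emph{cell} $Q$ is a nonempty intersection of such a cube with $\Lambda$. A \emph{Bohr set} is a set $S=\{k\in Q:\cos(k\cdot x+\alpha)>y\}$, where $Q$ is a cell, $x\in\R^d$ and $\alpha,y\in\R$. Every cell is a Bohr set. We use three ways to measure $f:\Lambda\to\R$:
\begin{align*}
\|f\|_\ell=\max_Q\frac1V\Big|\sum_{k\in Q}f(k)\Big|,\qquad
\|f\|_U=\max_S\frac1V\Big|\sum_{k\in S}f(k)\Big|,\qquad
[f]=\sup_{y\in\R^d}\gamma^{-d}\av{|f|\1_{|\cdot-y|\leq\gamma}}.
\end{align*}
The first is the uniform norm after coarse-graining, and it is the only one that appears in the theorems. Clearly $\|f\|_\ell\leq\|f\|_U$, $\av{|f|}\leq C[f]$ and $[f]\leq C\||f|\|_\ell$.

We fix a smooth, concave, nondecreasing $\chi$ on $[0,\infty)$ with $\chi(x)=x$ for $x\leq1$ and $\chi'(x)=0$ for $x\geq2$. We set $\chi_M(x)=M\chi(x/M)$.

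\subsection{Quadruples and the Hamiltonian}
A \emph{quadruple} is $q=(k_1,k_2,k_3,k_4)\in D^4$ with $k_1+k_2=k_3+k_4$. Sums over $q$ run over the quadruples in $\Lambda^4$. With $(s_1,s_2,s_3,s_4)=(1,1,-1,-1)$ and $f_i=f(k_i)$, write
\begin{align*}
f^q=f_1f_2f_3f_4,\qquad \Delta f=\sum_is_if_i,\qquad \Omega_q=\sum_is_i|k_i|^2,\qquad w_q=\frac1{N^2}\frac{\gamma}{\gamma^2+\Omega_q^2}.
\end{align*}
If $q=(k,k+u+u',k+u,k+u')$, then $\Omega_q=2u\cdot u'$. Define a measure on $\R^d\times\R^d$ by
\begin{align*}
\sigma=\frac{\gamma_*\,du\,du'}{\gamma_*^2+4(u\cdot u')^2}\quad\text{if }\gamma_*>0,\qquad
\sigma=\pi\delta(2u\cdot u')\,du\,du'=\frac{\pi}{2|u|}\,du\,\mc H^{d-1}|_{u^\perp}(du')\quad\text{if }\gamma_*=0.
\end{align*}
Let $\kappa(k,dq)$ be the image of $\sigma$ under this parametrization, restricted to $q\in D^4$, and let $\kappa(dq)=\kappa(k_1,dq)\,dk_1$. By Lemma \ref{lem:kernel}, $\int\cdot\,\kappa(k,dq)$ is the limit of $\sum_{q:k_1=k}w_q\,\cdot$, and it maps continuous functions to continuous functions. The weights $w_q$, and hence $\kappa$, are invariant under $k_1\leftrightarrow k_2$, under $k_3\leftrightarrow k_4$, and under the exchange of the two pairs.

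The four-wave form of the Hamiltonian of \cite[Equation (23)]{GBE} is
\begin{align}\label{eq:H}
H(n,p)=\int n^q\,\Delta p\,\Big(\Delta p+\Delta\frac1n\Big)\,\kappa(dq),\qquad n,p\in C(D).
\end{align}
It is a polynomial in $(n,p)$. Its gradients in $L^2(D)$ are
\begin{align*}
\partial_pH(n,p)(k)&=4\int n^q\,\Delta\frac1n\,\kappa(k,dq)+8\int n^q\,\Delta p\,\kappa(k,dq)\eqqcolon\mc C(n)(k)+\mc M_np(k),\\
\partial_nH(n,p)(k)&=4\int\big[(n_3n_4-n_2n_3-n_2n_4)\Delta p+n_2n_3n_4(\Delta p)^2\big]\kappa(k,dq).
\end{align*}
The wave kinetic equation is $\dot n=\mc C(n)$. We write $H_L$, $\partial_pH_L$ and $\partial_nH_L$ for the same expressions with $\sum_{q:k_1=k}w_q$ in place of $\int\kappa(k,dq)$ and $\av\cdot$ in place of $\int_D$. They are defined for all functions on $\Lambda$.

\subsection{The Averaged Generator}
Let $\nabla_q=\sum_is_i\,\partial/\partial J(k_i)$. We will show in Section \ref{S:averaging} that the actions are governed by the Peierls-type operator
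\begin{align}\label{eq:L}
\mc LF=\sum_qK_q\nabla_q\big(J^q\nabla_qF\big).
\end{align}
Here $K_q=w_q$, except that $K_q=\frac{3\gamma}{4N^2}(\frac94\gamma^2+\Omega_q^2)^{-1}$ if $k_1=k_2$ or $k_3=k_4$. In all cases $K_q\leq w_q$. We call $q$ \emph{degenerate} if two of its entries coincide. Each $k$ occurs in $O(N)$ degenerate quadruples, so
\begin{align}\label{eq:degenerate}
\sum_{q\ni k,\ q\text{ degenerate}}w_q\leq\frac{C}{\gamma N}\leq CN^{-1/2}.
\end{align}

\section{Statement of the Main Results}\label{S:results}
Let $\mc X$ be the set of strictly positive paths in $C^2([0,T];C(D))$.

\begin{defi}
The action of $n\in\mc X$ is
\begin{align*}
I(n)=I_0(n_0)+\int_0^T\sup_{p\in C(D)}\Big\{\int_Dp\,\dot n_t\,dk-H(n_t,p)\Big\}dt,\qquad
I_0(n_0)=\int_D\Big(\frac{n_0}{n_{\rm in}}-1-\log\frac{n_0}{n_{\rm in}}\Big)dk.
\end{align*}
Its lower and upper costs are
\begin{align*}
\underline I(n)&=-\lim_{\delta\downarrow0}\limsup_{L\to\infty}\frac1N\log\Prob\Big(\sup_{t\leq T}\|J_t-n_t\|_\ell\leq\delta\Big),\\
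\overline I(n)&=-\lim_{\delta\downarrow0}\liminf_{L\to\infty}\frac1N\log\Prob\Big(\sup_{t\leq T}\|J_t-n_t\|_\ell\leq\delta\Big).
\end{align*}
We call $(n,p)$ a regular pair if $n\in\mc X$, $p\in C^1([0,T];C(D))$ and $\dot n=\partial_pH(n,p)$.
\end{defi}

\begin{thm}\label{thm:main}
Assume \ref{A1}--\ref{A3}.
\begin{enumerate}[label=(\roman*)]
\item $\overline I(n)\leq I(n)$ for every $n\in\mc X$.
\item Let $\bar n\in\mc X$ solve the wave kinetic equation on $[0,T]$. There is $\epsilon>0$ such that
\begin{align*}
\underline I(n)=\overline I(n)=I(n)
\end{align*}
for every $n\in\mc X$ with $I(n)<\infty$ and $\|n-\bar n\|_{C^2([0,T];C(D))}\leq\epsilon$.
\end{enumerate}
\end{thm}
\begin{proof}
Part (i) is proved in Section \ref{S:lower} and part (ii) in Subsection \ref{SS:proofs}.
\end{proof}

\begin{remark}
The kinetic equation is an ordinary differential equation in $C(D)$, and bounded solutions with positive data stay positive. So every positive continuous datum gives a solution $\bar n\in\mc X$ for every $T$ before its blow-up time. We do not require $\bar n_0=n_{\rm in}$. By Proposition \ref{prop:forms}, the condition $I(n)<\infty$ says exactly that $n$ conserves the collision invariants.
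\end{remark}

For $g\in C([0,T]\times D)$ and $g_*\in C(D)$, put $\mc G(n)=\int_Dg_*n_T+\int_0^T\!\int_Dg_tn_t$. Define $\mc G_L(J)$ in the same way, with $\av\cdot$ in place of $\int_D$.

\begin{thm}\label{thm:laplace}
Assume \ref{A1}--\ref{A3}. Let $\bar n\in\mc X$ solve the wave kinetic equation with $\bar n_0=n_{\rm in}$, and let $B>\|\bar n\|_\infty$. If $\|g\|_\infty+\|g_*\|_\infty$ is small enough, then
\begin{align}\label{eq:hamilton}
\dot n=\partial_pH(n,p),\qquad\dot p=-\partial_nH(n,p)-g,\qquad p_T=g_*,\qquad \frac1{n_0}=\frac1{n_{\rm in}}-p_0
\end{align}
has a unique solution near $(\bar n,0)$, and
\begin{align*}
\lim_{L\to\infty}\frac1N\log\E\Big[e^{N\mc G_L(J)};\ \sup_{t\leq T}\|J_t\|_\ell\leq B\Big]=\mc G(n)-I(n)=\max_{n'\in\mc X,\ \|n'\|_\infty<B}\{\mc G(n')-I(n')\}.
\end{align*}
If $\gamma_*>0$, the statement also holds with $B=\infty$.
\end{thm}
\begin{proof}
See Subsection \ref{SS:proofs}.
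\end{proof}

\begin{thm}\label{thm:failure}
Assume \ref{A1}--\ref{A3}. For every $T>0$ and $R>0$ there is $n\in\mc X$ with $\overline I(n)+R\leq I(n)<\infty$.
\end{thm}
\begin{proof}
See Section \ref{S:example}.
\end{proof}

\section{Example: A spectrum modulated at the lattice scale}\label{S:example}
We prove Theorem \ref{thm:failure} using the lower bound of Proposition \ref{prop:lower}, which applies to spectra that oscillate from one mode to the next.

Let $\zeta(k)=(-1)^{Lk^{(1)}}$, where $k^{(1)}$ is the first coordinate. Then $\zeta^q=1$ for every quadruple in $\Lambda^4$. Let $m=n+\zeta v$ with $n,v\in C(D)$. By Lemma \ref{lem:kernel}, in a sum over $q$ with $k_1$ fixed, a product of one or two of $\zeta_2,\zeta_3,\zeta_4$ averages to zero. The product of all three equals $\zeta_1$. Hence $\dot m=\partial_pH_L(m,p)+o(1)$ uniformly, provided that
\begin{align}
\dot n&=\mc C(n)+8\int(n^q+v^q)\Delta p\,\kappa(k,dq),\label{eq:nv}\\
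\dot v&=4\int\big[v_2v_3v_4+v_1(n_3n_4-n_2n_3-n_2n_4)+2(v_1n_2n_3n_4+n_1v_2v_3v_4)\Delta p\big]\kappa(k,dq).\nonumber
\end{align}

Take $n_0=b$, $v_0=b/2$ and $p(k)=cb^{-3}(k^{(1)})^2$, with constants $b,c>0$. While $|n|,|v|\leq2b$, the right-hand sides are bounded by $C(b^3+cb)$. Fix $c$ small, depending on $T$. Then for all small $b$ the system has a solution on $[0,T]$, smooth in time with values in $C(D)$, with $|n-b|\leq b/8$ and $|v-b/2|\leq b/8$. In particular $n\in\mc X$ and $m\geq b/4$.

A lattice line in the first direction meets each cell in an interval, so $\sup_t\|\zeta v_t\|_\ell\to0$. Proposition \ref{prop:lower} therefore gives
\begin{align*}
\overline I(n)\leq I_0(n_0)+\frac{|D|}2\log\frac43+\int_0^T\!\!\int(n^q+v^q)(\Delta p)^2\,\kappa(dq)\,dt.
\end{align*}
On the other hand, by \eqref{eq:nv}, for every $\phi\in C(D)$,
\begin{align*}
\int_D\phi\,\dot n\,dk-H(n,\phi)=\int\big[2(n^q+v^q)\Delta p\,\Delta\phi-n^q(\Delta\phi)^2\big]\kappa(dq).
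\end{align*}
Completing the square shows that $I(n)<\infty$. The choice $\phi=p$ gives
\begin{align*}
I(n)\geq I_0(n_0)+\int_0^T\!\!\int(n^q+2v^q)(\Delta p)^2\,\kappa(dq)\,dt.
\end{align*}
Now $v^q\geq(3b/8)^4$ and $\Delta p=2cb^{-3}u^{(1)}u'^{(1)}$, which is nonzero $\kappa$-almost everywhere. Thus $I(n)-\overline I(n)\geq c'b^{-2}-\frac{|D|}2\log\frac43$, with $c'>0$ independent of $b$. Taking $b$ small proves Theorem \ref{thm:failure}. \qed

\section{Connections to Other Forms of the Action}\label{S:forms}
Let $\mc N=\{\phi\in C(D):\Delta\phi=0\ \kappa\text{-a.e.}\}$ be the space of collision invariants. Let $\mc N^\perp$ be the set of $f\in C(D)$ with $\int_Df\phi=0$ for all $\phi\in\mc N$. The next proposition writes $I$ as a squared dual norm of $\dot n-\mc C(n)$, like the functional of Dawson and G\"artner \cite{DG}. It also shows that every path of finite action in $\mc X$ solves a biased kinetic equation, the analogue of the condition imposed in \cite{BGSS}.

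\begin{proposition}\label{prop:forms}
For strictly positive $n\in C(D)$, the operator $\mc M_n$ is an isomorphism of $\mc N^\perp$. A path $n\in\mc X$ has finite action if and only if $\dot n_t\in\mc N^\perp$ for all $t$. In that case $p_t=\mc M_{n_t}^{-1}(\dot n_t-\mc C(n_t))$ defines a regular pair, and $n\mapsto p$ is continuous from $C^2([0,T];C(D))$ to $C^1([0,T];C(D))$. Every regular pair satisfies
\begin{align}\label{eq:Iregular}
I(n)-I_0(n_0)=\int_0^T\Big(\int_Dp_t\dot n_t\,dk-H(n_t,p_t)\Big)dt=\int_0^T\!\!\int n_t^q(\Delta p_t)^2\,\kappa(dq)\,dt.
\end{align}
\end{proposition}
\begin{proof}
By symmetry, $\int_D\phi\,\mc M_np=2\int n^q\Delta\phi\,\Delta p\,d\kappa$. So $\mc M_n$ has kernel $\mc N$, and its range lies in $\mc N^\perp$. Likewise $\mc C(n)\in\mc N^\perp$.

Write $\mc M_n=\nu(1+\mc T)$, where $\nu(k)=8\int n^q\kappa(k,dq)$ is the coefficient of $p_1$. By Lemma \ref{lem:kernel}, $\nu$ is continuous and strictly positive, and $\mc T$ is an integral operator on $C(D)$ with kernel bounded by $C/|k-k'|$. These kernels are uniformly integrable in $k'$, so $\mc T$ is weakly compact. The product of two weakly compact operators on $C(D)$ is compact. For both facts see \cite[Section VI.7]{DS}. Hence $1-s^2\mc T^2$, and therefore $1+s\mc T$, is Fredholm for all $s\in[0,1]$, and $\mc M_n$ has index zero. It follows that $\mc N$ is finite dimensional, $C(D)=\mc N\oplus\mc N^\perp$, and the range of $\mc M_n$ is $\mc N^\perp$.

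If $\dot n_t\notin\mc N^\perp$ at some time, this persists on an interval, and testing with multiples of an element of $\mc N$ gives $I(n)=\infty$. Otherwise $p$ is well defined. Its regularity and continuity follow because $\mc C(n)$ and $\mc M_n$ are polynomial in $n$. Finally, $H$ is convex in $p$, so for a regular pair the supremum in $I$ is attained at $p_t$. This gives \eqref{eq:Iregular}.
\end{proof}

\section{Limiting Behavior of the Generator}\label{S:averaging}
We remove the phases by the perturbed test function method \cite{PSV}, applied to exponential test functions as in \cite{FK}. Fix $C_0<\infty$. Let $F(t,J)>0$ be such that $F$ and $\partial_tF$ are smooth in $J$, with jointly continuous derivatives. We call $F$ \emph{admissible} if
\begin{align*}
|\partial_t^i\partial_J^\alpha F|\leq C_0N^iF\qquad\text{for }i\leq1,\ |\alpha|\leq3,\ \av J\leq C_0.
\end{align*}

\begin{lem}\label{lem:averaging}
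Let $L$ be large, depending on $C_0$ and $T$. For every admissible $F$ and every initial state with $\av{J_0}\leq C_0$, there is a positive continuous martingale $Z^F$ with $Z^F_0=1$ and
\begin{align*}
\Big|\log Z_t^F-\log\frac{F(t,J_t)}{F(0,J_0)}+\int_0^t\frac{(\partial_s+\mc L)F}{F}(s,J_s)\,ds\Big|\leq1,\qquad t\leq T.
\end{align*}
Moreover $|(\partial_t+\mc L)F|\leq CN^{9/2}F$ when $\av J\leq C_0$.
\end{lem}
When $\av{J_0}>C_0$ we set $Z^F\equiv1$.
\begin{proof}
The generator of \eqref{eq:nls} is $\mc L^\lambda=\lambda^{-2}\mc A+\lambda^{-1}\mc B$. With $\phi_k=\arg a_k$ and $z_q=a_{k_1}a_{k_2}\bar a_{k_3}\bar a_{k_4}$,
\begin{align*}
\mc A=\sum_k\Big(-|k|^2\partial_{\phi_k}+\frac\gamma4\partial_{\phi_k}^2\Big),\qquad \mc BG=\frac1{2N}\sum_q\{G,z_q\},\qquad \{G,G'\}=-i\sum_k\big(\partial_{a_k}G\,\partial_{\bar a_k}G'-\partial_{\bar a_k}G\,\partial_{a_k}G'\big).
\end{align*}
A monomial in $a,\bar a$ times a function of $J$ is an eigenfunction of $\mc A$. Either it does not depend on the phases, or the eigenvalue has modulus at least $\gamma/4$. Let $\Pi$ be the average over the phases, and let $\mc A^{-1}$ act termwise on the terms that depend on them.

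\emph{The averaged operator.} For a function $G$ of $J$ we have $\{G,z_q\}=iz_q\nabla_qG$. If $\{k_1,k_2\}$ meets $\{k_3,k_4\}$, the two pairs coincide and $\nabla_q=0$, so we discard such $q$. For the others, $\mc Az_q=-(\gamma_q+i\Omega_q)z_q$. Here $\gamma_q=\gamma$ if the entries are distinct, and $\gamma_q=3\gamma/2$ if $k_1=k_2$ or $k_3=k_4$. Thus
\begin{align*}
F_1\coloneqq-\mc A^{-1}\mc BF=\frac i{2N}\sum_q\frac{z_q\nabla_qF}{\gamma_q+i\Omega_q}.
\end{align*}
The average $\Pi\{z_qG,z_{q'}\}$ vanishes unless $z_{q'}=\bar z_q$. The number $j_q$ of such $q'$ is $4$ in the first case and $2$ in the second. In both cases $\{z_q,\bar z_q\}=-i\nabla_qJ^q$, so $\{z_qG,\bar z_q\}=-i\nabla_q(J^qG)$. Therefore
\begin{align*}
\Pi\mc BF_1=\frac1{4N^2}\sum_q\frac{j_q}{\gamma_q+i\Omega_q}\nabla_q(J^q\nabla_qF)=\mc LF,
\end{align*}
because exchanging the two pairs cancels the imaginary parts. Set $F_2=-\mc A^{-1}(1-\Pi)\mc BF_1$ and $\tilde F=F+\lambda F_1+\lambda^2F_2$. These functions are real, and $\mc L^\lambda\tilde F=\mc LF+\lambda\mc BF_2$.

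\emph{The errors.} All these expressions are sums of terms $c\,\mathsf m\,\partial_J^\alpha F$, with $|\alpha|\leq3$ and $\mathsf m$ a monomial of bounded degree. Define the size of such a sum as $\sum|c|\,\mathsf m(b)$, where both $a_k$ and $\bar a_k$ are replaced by $b_k=1+|a_k|$. If $\av J\leq C_0$, then $\sum b_k\leq\sum b_k^2\leq CN$. So the nonlinear term $N^{-1}\sum a_{k_1}a_{k_2}\bar a_{k_3}$ has size at most $N^{-1}(\sum b_k)(\sum b_k^2)\leq CN$, and $\mc B$ multiplies sizes by at most $CN^2$. The operator $\mc A^{-1}$ multiplies them by at most $4N^{1/2}$. Hence
\begin{align*}
|F_1|\leq CN^{5/2}F,\qquad|\mc LF|\leq CN^{9/2}F,\qquad|F_2|\leq CN^5F,\qquad|\mc BF_2|\leq CN^7F,
\end{align*}
and a time derivative costs one more factor $N$. By \ref{A3},
\begin{align*}
\Big|\frac{\tilde F}F-1\Big|\leq CN^{-11/2},\qquad\Big|\frac{(\partial_t+\mc L^\lambda)\tilde F}{\tilde F}-\frac{(\partial_t+\mc L)F}F\Big|\leq\frac CN.
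\end{align*}
Let $Z^F_t=\frac{\tilde F(t,a(t))}{\tilde F(0,a(0))}\exp\big(-\int_0^t\tilde F^{-1}(\partial_s+\mc L^\lambda)\tilde F\,ds\big)$. By It\^o's formula and conservation of mass, this is a bounded martingale, and it has the stated properties.
\end{proof}

\section{The Large Deviations Lower Bound}\label{S:lower}
\begin{proposition}\label{prop:lower}
Let $p\in C^1([0,T];C(D))$ and $B\geq1$. For each $L$ let $m\in C^1([0,T];\R^\Lambda)$ satisfy $B^{-1}\leq m\leq B$, and suppose that $\sup_t\|\dot m_t-\partial_pH_L(m_t,p_t)\|_\infty\to0$. Put
\begin{align*}
I_L=\Big\langle\frac{m_0}{n_{\rm in}}-1-\log\frac{m_0}{n_{\rm in}}\Big\rangle+\int_0^T\frac1N\sum_qw_qm_t^q(\Delta p_t)^2\,dt.
\end{align*}
Then for every $\delta>0$, $\Prob(\sup_t\|J_t-m_t\|_U\leq\delta)\geq e^{-N(I_L+o(1))}$.
\end{proposition}
Theorem \ref{thm:main}(i) follows. Indeed, if $I(n)<\infty$, take $p$ from Proposition \ref{prop:forms} and $m=n$. By Lemma \ref{lem:kernel} and \eqref{eq:Iregular}, the hypothesis holds and $I_L\to I(n)$.

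\begin{proof}
Let $\Prob'$ be the law of the system with initial variances $m_0$. Let $F=e^{N\av{p_tJ}}$ and $\tilde\Prob=Z_T^F\,\Prob'$. The initial state has the same law under $\tilde\Prob$ as under $\Prob'$. We show that $J$ follows $m$ under $\tilde\Prob$, and then evaluate the density.

\emph{Step 1: the tilted generator.} For $G=\sum_kG_k(t,J(k))$ we have
\begin{align*}
\frac{\mc L(Fe^G)}{Fe^G}-\frac{\mc LF}F=\mc L^pG+\Gamma(G),\qquad \mc L^pG=\mc LG+2\sum_qK_qJ^q\Delta p\,\nabla_qG,\qquad\Gamma(G)=\sum_qK_qJ^q(\nabla_qG)^2.
\end{align*}
Write $\partial_pH_L(J,p)(k)=\eta_k(J)+J(k)c_k(J)$, where
\begin{align*}
\eta_k(J)=4\sum_{q:k_1=k}w_qJ_2J_3J_4,\qquad c_k(J)=4\sum_{q:k_1=k}w_q\big(J_3J_4-J_2J_3-J_2J_4+2J_2J_3J_4\Delta p\big).
\end{align*}
Then $\Gamma(G)\leq4\sum_k\eta_kJ(k)(G_k')^2$. Moreover
\begin{align}\label{eq:Lp}
\mc L^pG=\sum_k\big[(\eta_k+J(k)c_k)G_k'+\eta_kJ(k)G_k''\big]+O\Big(\frac{1+\|J\|_\infty^3}{N^{1/2}}\sum_k(1+J(k))(|G_k'|+|G_k''|)\Big).
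\end{align}
The error comes from the degenerate quadruples and is estimated by \eqref{eq:degenerate}.

\emph{Step 2: stopping.} Let $\tau$ be the first time at which $\|J_t^8\|_\ell\geq B_1$ or $\|J_t-m_t\|_U\geq\delta_1$. The constants $B_1$ and $\delta_1$ are chosen below, and $C_0$ is then taken large. Before $\tau$ we have $\|J\|_\infty\leq(B_1V)^{1/8}$, so the prefactor in \eqref{eq:Lp} is $o(1)$. Since $p$ is almost constant on cells, $\|p^j(J-m)\|_U\leq C\|J-m\|_U+o(1)$ for $j\leq2$. Replacing one factor at a time, Lemma \ref{lem:counting} gives
\begin{align}\label{eq:coeff}
|\eta_k(J)-\eta_k(m)|+|c_k(J)-c_k(m)|\leq C(B_1)\|J-m\|_U+o(1).
\end{align}
We take $\delta_1=1/C(B_1)$. Then, before $\tau$, the coefficients $\eta_k(J)$ and $c_k(J)$ are bounded by a constant independent of $B_1$.

We use two families of test functions:
\begin{align*}
G^Q=\sum_{k\in Q}J(k)^8,\qquad G^{S,t_0,\pm}=\pm\sum_{k\in S}e^{\int_t^{t_0}c_k(m_s)ds}\big(J(k)-m_t(k)\big).
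\end{align*}
Here $Q$ is a cell, $S$ is a Bohr set, and $t_0\in[0,T]\cap N^{-1}\Z$. By Lemma \ref{lem:regularity}(i), their number is polynomial in $L$. Before $\tau$, \eqref{eq:Lp} and \eqref{eq:coeff} give
\begin{align}\label{eq:drifts}
\mc L^pG^Q\leq C_1(G^Q+V),\qquad|(\partial_t+\mc L^p)G^{S,t_0,\pm}|\leq CV\big(\|J-m\|_U+o(1)\big),
\end{align}
where $C_1$ does not depend on $B_1$. We take $B_1=(8!\,B^8+2)e^{C_1T}$.

\emph{Step 3: concentration.} Before $\tau$, each of these test functions satisfies $\Gamma(G)\leq CV^{15/8}$. Let $\alpha=V^{-15/16}$. In $G^Q$ we may replace $J(k)$ by $\chi_K(J(k))$ with $K=(B_1V)^{1/8}$, which changes nothing before $\tau$. Then $Fe^{\alpha G}$ is admissible. The ratio $Z^{Fe^{\alpha G}}/Z^F$ is a positive $\tilde\Prob$-martingale, and $\alpha^2\Gamma(G)\leq C$. Lemma \ref{lem:averaging} and Doob's inequality give
\begin{align*}
\tilde\Prob\Big(\sup_{t\leq\tau\wedge T}\Big\{G(t,J_t)-G(0,J_0)-\int_0^t(\partial_s+\mc L^p)G\,ds\Big\}>V^{31/32}\Big)\leq Ce^{-V^{1/32}}.
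\end{align*}
For the untruncated test functions, $G(0,J_0)$ is a sum of at most $V$ independent variables with bounded moments of all orders. So it lies within $V^{31/32}$ of its mean, except with probability $O(V^{-j})$ for every $j$. Since $V\geq L^{c_0d}$, all these bounds hold together on an event $\mc E$ with $\tilde\Prob(\mc E)\to1$.

On $\mc E$ we have $\tau>0$. For $t\leq\tau\wedge T$, \eqref{eq:drifts} and Gronwall's lemma give $\|J_t^8\|_\ell\leq B_1-1$. Choosing $t_0$ within $1/N$ of $t$ gives
\begin{align*}
\|J_t-m_t\|_U\leq o(1)+C\int_0^t\|J_s-m_s\|_U\,ds.
\end{align*}
Hence $\tau>T$ and $\sup_t\|J_t-m_t\|_U=o(1)$ on $\mc E$.

\emph{Step 4: the density.} On $\mc E$, \eqref{eq:degenerate} and Lemma \ref{lem:counting} give $N^{-1}\mc LF/F=H_L(J,p)+o(1)=H_L(m,p)+o(1)$. By Lemma \ref{lem:averaging} and an integration by parts,
\begin{align*}
\frac1N\log Z_T^F=\int_0^T\big(\av{p_t\dot m_t}-H_L(m_t,p_t)\big)dt+o(1)=\int_0^T\frac1N\sum_qw_qm_t^q(\Delta p_t)^2dt+o(1).
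\end{align*}
By the law of large numbers, $N^{-1}\log(d\Prob'/d\Prob)$ differs from the first term of $I_L$ by $o(1)$ in $\tilde\Prob$-probability. So $d\Prob/d\tilde\Prob\geq e^{-N(I_L+o(1))}$ on a subset of $\mc E$ of $\tilde\Prob$-probability tending to one. This proves the proposition.
\end{proof}

\section{The Large Deviations Upper Bound}\label{S:upper}
Both remaining theorems follow from one estimate. For a regular pair $(n,p)$ and a path $x$ of functions on $\Lambda$, put
\begin{align*}
g=-\dot p-\partial_nH(n,p),\qquad R(x)=\av{p_Tx_T}+\int_0^T\av{g_tx_t}\,dt+\Big\langle\Big(\frac1{n_{\rm in}}-\frac1{n_0}-p_0\Big)x_0\Big\rangle.
\end{align*}

\begin{proposition}\label{prop:upper}
For every $B\geq1$ there is $\epsilon_0=\epsilon_0(d,B,T)>0$ with the following property. If $(n,p)$ is a regular pair with $\|n\|_\infty\leq B$ and $\|p\|_\infty+\|\dot p\|_\infty\leq\epsilon_0$, then
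\begin{align*}
\limsup_{L\to\infty}\frac1N\log\E\Big[e^{NR(J-n)};\ \sup_{t\leq T}[J_t]\leq B\Big]\leq-I(n).
\end{align*}
\end{proposition}

The usual test function $e^{N\av{pJ}}$ cannot be used, because $H_L(J,p)$ is not bounded uniformly in $L$ on $\{[J]\leq B\}$. We replace it by a sum of $e^{o(N)}$ exponentials. Each term truncates the actions at a level $M$ and adds a small tilt that detects one possible hidden structure. The largest terms then carry a truncation and a tilt suited to the current state. The size of the added tilt decreases in time, and this pays for the errors caused by the structure. Sums of exponentials are used to smooth subsolutions in \cite{DW}, and families of tilts of low complexity are the basis of the static theory of \cite{CD}. The structures are supplied by a version of the weak regularity lemma of \cite{FrK}.

\subsection{Construction of the Test Function}
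Until the end of the proof of Proposition \ref{prop:upper}, constants $C$ depend only on $d$ and $B$. Terms $o(1)$ may depend on all fixed parameters, but they are uniform in $t$, in the index $\iota$ below, and in $J\geq0$ with $[J]\leq B$. We replace $n_t$ and $p_t$ on each cell by their values at one fixed point of the cell, and keep the same notation. By Lemma \ref{lem:kernel}, $H_L(n_t,p_t)$ converges uniformly to the value $H_t$ of the Hamiltonian along the original pair, and
\begin{align}\label{eq:discrete}
\dot n=\partial_pH_L(n,p)+o(1),\qquad g=-\dot p-\partial_nH_L(n,p)+o(1).
\end{align}

We will choose two rates $A,A'\geq1$ depending only on $d$ and $B$, and then a small $\theta_0\leq e^{-A'T}$. Set $\theta=\theta_t=\theta_0e^{-At}$ and $\epsilon_0=\theta_T$. Then $|p|\leq\theta\leq1$ and $|g|\leq C\theta$.

Let $M_*$ be a power of $4$, which will tend to infinity at the very end. Put
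\begin{align*}
\epsilon=M_*^{-5},\qquad r_0=3(162M_*)^2\epsilon^{-4},\qquad r_*=\lceil C_*r_0/\epsilon\rceil+r_0,
\end{align*}
where $C_*=C_*(d,B)$ is fixed in the proof of Lemma \ref{lem:structure}. Let $\mathfrak P_r$ be the set of partitions of $\Lambda$ obtained by cutting each cell along at most $r$ Bohr sets. An \emph{index} is a triple $\iota=(M,r,\varphi)$ such that
\begin{itemize}
\item $M\in\{1,4,16,\dots,M_*\}$ and $r\in\{0,1,\dots,r_*\}$;
\item $\varphi:\Lambda\to[-1,1]\cap\epsilon\Z$ is constant on the atoms of some partition in $\mathfrak P_r$.
\end{itemize}
There are $O(N/V)$ cells. By Lemma \ref{lem:regularity}(i), the number of indices is therefore $\exp(O(NV^{-1}\log V))=e^{o(N)}$. Define
\begin{align*}
h_\iota(t,J)&=\av{\varphi(\chi_M(J)-n_t)}-\tfrac12\av{\varphi^2}+3\av{J-\chi_M(J)},\\
\Psi_\iota(t,J)&=\av{p_t\chi_M(J)}+\theta_t\Big(1+\frac1M\Big)h_\iota(t,J)-e^{A't}M^{-5}-\frac{\epsilon r}{r_0},\\
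F(t,J)&=\sum_\iota e^{N\Psi_\iota(t,J)}.
\end{align*}
Each term of $F$, and hence $F$, is admissible for a suitable $C_0$. For a given index we abbreviate
\begin{align*}
Y=\chi_M(J),\qquad J^>=J\1_{J>M},\qquad\vartheta=\theta\Big(1+\frac1M\Big),\qquad\rho=e^{A't}M^{-5},\qquad\beta=p+\vartheta(\varphi-3).
\end{align*}
Note that $\epsilon\leq\rho$, $|\beta|\leq9\theta$ and $0\leq Y\leq\min(J,2M)$.

\subsection{Structure of Nearly Maximal Indices}
Fix $t$ and $J$ with $[J]\leq B$. Call $\iota$ \emph{nearly maximal} if $\Psi_\iota\geq\max_{\iota'}\Psi_{\iota'}-\epsilon$ at $(t,J)$.

Take a partition in $\mathfrak P_r$ on whose atoms $\varphi$ is constant, and apply Lemma \ref{lem:regularity}(ii) to $Y,\beta Y,\beta^2Y$ with precision $\epsilon^2$. This gives a refinement $\mc R\in\mathfrak P_{r+r_0}$. Let $\mu$ be the average of $Y$ over the atoms of $\mc R$, and let $f=\mu-n$. Since $\beta$ is constant on these atoms,
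\begin{align}\label{eq:uniform}
\|\beta^j(Y-\mu)\|_U\leq\epsilon^2\quad(j=0,1,2),\qquad0\leq\mu\leq2M,\qquad[\mu]+[f]\leq C.
\end{align}
The last bound holds because $\mu$ and $Y$ have the same sums over cells. Let $\Upsilon(x)=\max_{|y|\leq1}(xy-y^2/2)$, so that $\min(x^2,|x|)\leq2\Upsilon(x)\leq2|x|$. We measure the distance of $J$ from a typical sample of the spectrum $n$ by
\begin{align*}
X=\av{\Upsilon(f)}+\av{\varphi^2}+\av{J^>}.
\end{align*}
We have $X\leq C$, and hence $\av{|f|}\leq CX^{1/2}$.

\begin{lem}\label{lem:structure}
If $\iota$ is nearly maximal, then $\theta X\leq10\,\vartheta h_\iota+C\rho$ and $\theta X\leq CM\rho$.
\end{lem}
\begin{proof}
We compare $\iota$ with three other indices. Comparison with $(M,0,0)$ gives $\epsilon r/r_0\leq\epsilon+2\av{J+n}\leq C_*$, which defines $C_*$. So $r+r_0\leq r_*$.

Let $\hat f$ be the projection of $f$ onto $[-1,1]$, and let $\varphi'$ be $\hat f$ rounded to $\epsilon\Z$. Then $(M,r+r_0,\varphi')$ is an index. By concavity,
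\begin{align*}
E\coloneqq\av{\Upsilon(f)}-\av{\varphi f-\tfrac12\varphi^2}\geq\tfrac12\av{(\varphi-\hat f)^2}.
\end{align*}
Both $\varphi$ and $\varphi'$ are constant on the atoms of $\mc R$, so against them $Y-n$ may be replaced by $f$. Comparison with $(M,r+r_0,\varphi')$ gives $\vartheta(E-C\epsilon)\leq2\epsilon$, that is, $\vartheta E\leq C\epsilon$. Now $h_\iota+E=\av{\Upsilon(f)}+3\av{J-Y}$ and $\av{\varphi^2}\leq4\av{\Upsilon(f)}+4E$. Therefore
\begin{align}\label{eq:X0}
0\leq\vartheta X_0\leq5\,\vartheta h_\iota+C\epsilon,\qquad\text{where }X_0=\av{\Upsilon(f)}+\av{\varphi^2}+\av{J-Y}.
\end{align}

If $M=1$, then $\rho\geq1$ and $X+|h_\iota|\leq C$, so the lemma is trivial. If $M>1$, compare with $\iota'=(M/4,r,\varphi)$. By concavity $\chi_M\geq\chi_{M/4}$. Let $y=\av{\chi_M(J)-\chi_{M/4}(J)}\geq0$. Then $h_{\iota'}\geq h_\iota+2y$, so
\begin{align*}
\epsilon\geq\Psi_{\iota'}-\Psi_\iota\geq-\theta y+\theta\Big(1+\frac4M\Big)(h_\iota+2y)-\theta\Big(1+\frac1M\Big)h_\iota-4^5\rho\geq\theta y+\frac{3\theta h_\iota}M-4^5\rho.
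\end{align*}
By \eqref{eq:X0}, $\theta h_\iota\geq-C\epsilon$. Hence $\theta y\leq C\rho$ and $\vartheta h_\iota\leq CM\rho$. Finally, $J^>\leq2(J-\chi_{M/4}(J))$, so $X\leq2X_0+2y$. Together with \eqref{eq:X0} this gives both claims.
\end{proof}

The first inequality says that $h_\iota$ detects the whole of $X$. The second says that a high truncation level is selected only when $X$ is small.

\subsection{The Subsolution Inequality}
For functions $f^1,\dots,f^4$ on $\Lambda$, let
\begin{align*}
\W(f^1,f^2,f^3,f^4)=\frac1N\sum_{\pi\in S_4}\sum_qw_q\prod_{i=1}^4f^i(k_{\pi(i)}).
\end{align*}
Lemma \ref{lem:trilinear} gives, for nonnegative arguments,
\begin{align}\label{eq:W}
\W(f^1,f^2,f^3,1)\leq C\av{f^1}\av{f^2}^{1/2}[f^2]^{1/2}[f^3]\leq C\av{f^1}[f^2][f^3].
\end{align}

\begin{lem}\label{lem:expansion}
For every index $\iota$ and every $J$ with $[J]\leq B$,
\begin{align*}
\frac1Ne^{-N\Psi_\iota}\mc Le^{N\Psi_\iota}\leq H_L(n,p)+\av{f\,\partial_nH_L(n,p)}+\vartheta\av{\varphi\,\partial_pH_L(n,p)}+C\big(\theta X+\theta^2MX^{5/4}+\epsilon\big)+o(1).
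\end{align*}
\end{lem}
\begin{proof}
We call an error \emph{acceptable} if it is at most $C(\theta X+\theta^2MX^{5/4}+\epsilon)+o(1)$. Since $\nabla_q$ annihilates the mass, we may replace $N\Psi_\iota$ by $\Phi=\sum_k\beta(k)\chi_M(J(k))$. Write $\chi'$ for $\chi_M'(J)$. For nondegenerate $q$, the quantity $e^{-\Phi}\nabla_q(J^q\nabla_qe^\Phi)$ equals
\begin{align*}
E_q=\sum_i\big[\beta(J\chi')'+\beta^2J\chi'^2\big]_i\prod_{j\neq i}J_j+\sum_{i\neq j}s_is_j\big[\beta J\chi'\big]_i\big[1+\beta J\chi'\big]_j\prod_{l\neq i,j}J_l,
\end{align*}
where a subscript $i$ means evaluation at $k_i$. We define $E_q$ by this formula for all $q$.

\emph{Step 1: degenerate quadruples.} For degenerate $q$, both $E_q$ and the true term are bounded by $C(\theta+\theta^2M)\sum_i\prod_{j\neq i}J_j$. By \eqref{eq:W}, the products in which at least two factors exceed $M$ contribute at most
\begin{align*}
C(\theta+\theta^2M)\W(J^>,J^>,J,1)\leq C(\theta+\theta^2M)X^{3/2}.
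\end{align*}
The other products are at most $M^2\sum_jJ_j$, and they contribute $o(1)$ by \eqref{eq:degenerate}. So the left-hand side equals $N^{-1}\sum_qw_qE_q$ up to an acceptable error.

\emph{Step 2: large actions.} If in $E_q$ we replace $(J\chi')'$ by $1$, and each of $J$, $J\chi'$ and $J\chi'^2$ by $Y$, the sum becomes $H_L(Y,\beta)$. We have
\begin{align*}
|J-Y|,\ |J\chi'-Y|,\ |J\chi'^2-Y|\leq J^>,\qquad0\leq J\chi'^2\leq J\chi'\leq Y,\qquad|(J\chi')'-1|\leq C\min(1,J^>/M).
\end{align*}
Consider the terms linear in $\beta$. We first replace the three factors of type $J$ or $J\chi'$, and then the factor $(J\chi')'$. The error is at most
\begin{align*}
C\theta\,\W(J^>,J,J,1)+C\theta\,\W(J^>/M,Y,Y,Y)\leq C\theta\,\W(J^>,J,J,1)\leq C\theta X.
\end{align*}
Each term quadratic in $\beta$ has four factors of the form $Y+O(J^>)$, and one of them lies in $[0,Y]$. We expand the other three first. The error is at most
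\begin{align*}
C\theta^2M\,\W(J^>,J^>,J,1)+C\theta^2\,\W(J^>,Y,Y,Y).
\end{align*}
The first term is at most $C\theta^2MX^{3/2}$. In the second, Lemma \ref{lem:counting} and \eqref{eq:uniform} allow us to replace $Y$ by $\mu$, at the price $CM^2\epsilon^2+o(1)\leq C\epsilon+o(1)$. Since $\mu\leq B+|f|$ and $\mu\leq2M$, \eqref{eq:W} gives
\begin{align*}
\W(J^>,\mu,\mu,\mu)\leq B\,\W(J^>,\mu,\mu,1)+2M\,\W(J^>,|f|,\mu,1)\leq CX+CMX\av{|f|}^{1/2}\leq CX+CMX^{5/4}.
\end{align*}
All these errors are acceptable.

\emph{Step 3: the uniform part.} The expression $H_L(Y,\beta)$ is a sum of boundedly many four-linear forms whose arguments belong to $\{1,\beta,Y,\beta Y,\beta^2Y\}$. By Lemma \ref{lem:counting} and \eqref{eq:uniform}, it differs from $H_L(\mu,\beta)$ by at most $C\epsilon+o(1)$.

\emph{Step 4: Taylor expansion.} Since $\Delta$ annihilates constants, $H_L(\mu,\beta)=H_L(n+f,p+\vartheta\varphi)$. The terms of degree at most one in $(f,\varphi)$ are those in the statement. In the others, write $f=f^s+f^b$ with $f^b=f\1_{|f|>1}$, so that $\av{(f^s)^2}+\av{|f^b|}\leq2X$. Every such term carries a factor $O(\theta)$. There are three cases.
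\begin{itemize}
\item No factor $f^b$ occurs. Then all factors are bounded, and two of them belong to $\{f^s,\varphi\}$. By $2|xy|\leq x^2+y^2$ and \eqref{eq:W}, the term is at most $C\theta X$.
\item A factor $f^b$ occurs, but not at all four positions. Then one position carries a bounded function. By \eqref{eq:W} and $[f]\leq C$, the term is at most $C\theta\av{|f^b|}\leq C\theta X$.
\item A factor $f^b$ occurs at all four positions. Then the term is quadratic in $p+\vartheta\varphi$. Since $|f^b|\leq CM$, it is at most $C\theta^2M\,\W(|f^b|,|f^b|,|f^b|,1)\leq C\theta^2MX^{3/2}$.
\end{itemize}
In each case the error is acceptable.
\end{proof}

\begin{lem}\label{lem:subsolution}
One can choose $A$ and $A'$, depending only on $d$ and $B$, so that for $[J]\leq B$,
\begin{align*}
\frac1N\frac{(\partial_t+\mc L)F}F\leq\av{\dot p_tn_t}+H_t-\av{g_t(J-n_t)}+o(1).
\end{align*}
\end{lem}
\begin{proof}
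The left-hand side is the average of $U_\iota=\partial_t\Psi_\iota+N^{-1}e^{-N\Psi_\iota}\mc Le^{N\Psi_\iota}$ with weights $e^{N\Psi_\iota}/F$. The indices that are not nearly maximal have total weight at most $e^{-\epsilon N+o(N)}$, and $|U_\iota|\leq CN^{7/2}$ by Lemma \ref{lem:averaging}, with a constant that does not depend on $L$ or $\iota$. So it suffices to bound $U_\iota$ for nearly maximal $\iota$.

By the second inequality of Lemma \ref{lem:structure} and $\theta_0\leq e^{-A'T}$,
\begin{align*}
\theta^2MX^{5/4}=\theta X\cdot\theta^{3/4}M(\theta X)^{1/4}\leq C\theta X\,(\theta_0^3M^5\rho)^{1/4}\leq C\theta X.
\end{align*}
Next,
\begin{align*}
\partial_t\Psi_\iota=\av{\dot pn}+\av{\dot pf}-\vartheta\av{\varphi\dot n}-A\vartheta h_\iota-A'\rho.
\end{align*}
Since $g$ is continuous and $|g|\leq C\theta$, we also have $|\av{gf}-\av{g(J-n)}|\leq C\theta X+o(1)$. Lemma \ref{lem:expansion} and \eqref{eq:discrete} now give
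\begin{align*}
U_\iota\leq\av{\dot pn}+H_t-\av{g(J-n)}+C_2(\theta X+\rho)-A\vartheta h_\iota-A'\rho+o(1),
\end{align*}
where $C_2\geq1$ depends only on $d$ and $B$. By the first inequality of Lemma \ref{lem:structure}, $C_2(\theta X+\rho)\leq10C_2\vartheta h_\iota+C_3\rho$, with $C_3=C_3(d,B)\geq1$. Take $A=10C_2$ and $A'=C_3$.
\end{proof}

\subsection{Proofs of the Upper Bound and of the Main Results}\label{SS:proofs}
\begin{proof}[Proof of Proposition \ref{prop:upper}]
At time $T$, the index $(M_*,0,0)$ and the bound $|p|\leq\theta$ give
\begin{align}\label{eq:terminal}
F(T,J)\geq\exp N\big(\av{p_TJ}-e^{A'T}\epsilon\big).
\end{align}
At time $0$, every index satisfies
\begin{align*}
\Psi_\iota(0,J)-\av{p_0J}\leq\vartheta\av{\varphi(J-n_0)}-\frac\vartheta2\av{\varphi^2}+9\theta_0\av{J^>}-M^{-5}.
\end{align*}
Let $\Prob'$ be the law of the system with initial variances $n_0$. Under $\Prob'$, the $J_0(k)$ are independent exponential variables with means at most $B$. For such a variable $\xi$ and $0\leq s\leq1/(2B)$,
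\begin{align*}
\log\E e^{\pm s(\xi-\E\xi)}\leq B^2s^2,\qquad\log\E e^{s\xi\1_{\xi>M}}\leq sM^{-5}\,\E[\xi^6e^{s\xi}]\leq CsM^{-5}.
\end{align*}
By the Cauchy--Schwarz inequality, $\E'\exp N(\Psi_\iota(0,J_0)-\av{p_0J_0})\leq1$ once $\theta_0$ is below a constant depending on $d$ and $B$. We fix such a $\theta_0$. Summing over the indices gives
\begin{align}\label{eq:initial}
\E'\big[e^{-N\av{p_0J_0}}F(0,J_0)\,Z_T^F\big]=\E'\big[e^{-N\av{p_0J_0}}F(0,J_0)\big]\leq e^{o(N)}.
\end{align}
On $\mc E=\{\sup_t[J_t]\leq B\}$, we bound $Z_T^F$ from below by Lemmas \ref{lem:averaging} and \ref{lem:subsolution} and by \eqref{eq:terminal}. Then \eqref{eq:initial} yields
\begin{multline*}
\E'\Big[\exp N\Big(\av{p_TJ_T}-\av{p_0J_0}+\int_0^T\av{g_t(J_t-n_t)}dt\Big);\mc E\Big]\\
\leq\exp N\Big(\int_0^T\big(\av{\dot p_tn_t}+H_t\big)dt+e^{A'T}\epsilon+o(1)\Big).
\end{multline*}
By \eqref{eq:Iregular}, the integral on the right equals $\av{p_Tn_T}-\av{p_0n_0}-I(n)+I_0(n_0)+o(1)$. Also
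\begin{align*}
\frac1N\log\frac{d\Prob}{d\Prob'}=\Big\langle\Big(\frac1{n_0}-\frac1{n_{\rm in}}\Big)(J_0-n_0)\Big\rangle-I_0(n_0)+o(1).
\end{align*}
Hence $\E[e^{NR(J-n)};\mc E]\leq\exp N(-I(n)+e^{A'T}\epsilon+o(1))$. On $\mc E$, returning from the cellwise constant $n,p$ to the original pair changes $R(J-n)$ by $o(1)$. The constants $A$, $A'$ and $\theta_0$ do not depend on $M_*$, so we may let $L\to\infty$ and then $M_*\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(ii)]
Choose $B\geq\|\bar n\|_\infty+1$ so large that $\|J\|_\ell\leq\|\bar n\|_\infty+2$ implies $[J]\leq B$ for $J\geq0$. The map $n\mapsto p$ of Proposition \ref{prop:forms} is continuous and sends $\bar n$ to $0$. So Proposition \ref{prop:upper} applies to every $n$ of finite action that is close enough to $\bar n$. For $\delta\leq1$, on the event $\{\sup_t\|J_t-n_t\|_\ell\leq\delta\}$ we have $\sup_t[J_t]\leq B$. The coefficients of $R$ are continuous, so also $|R(J-n)|\leq C\delta+o(1)$ on this event. Hence $\underline I(n)\geq I(n)$. Part (i) and $\underline I\leq\overline I$ complete the proof.
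\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:laplace}]
Write \eqref{eq:hamilton} as a pair of integral equations in $C([0,T];C(D))^2$. For $g=g_*=0$, it is solved by $(\bar n,0)$. Since $\partial_nH(\cdot,0)\equiv0$, the linearization at this point is triangular. It consists of a backward linear equation for the variation of $p$, followed by a forward linear equation for the variation of $n$. So it is invertible, and the implicit function theorem gives the solution $(n,p)$. This is a regular pair, and $\|p\|_\infty+\|\dot p\|_\infty+\|n-\bar n\|_\infty\to0$ as $g,g_*\to0$.

For this pair, $R=\mc G_L$. Proposition \ref{prop:upper}, with $CB$ in place of $B$, shows that the upper limit in the theorem is at most $\mc G(n)-I(n)$. Theorem \ref{thm:main}(i) shows that the lower limit is at least $\mc G(n')-I(n')$ for every $n'\in\mc X$ with $\|n'\|_\infty<B$. This includes $n'=n$, which proves the first assertion.

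Now let $\gamma_*>0$ and $B=\infty$. The lower bound is unchanged. Put $s=1/(4\|n_{\rm in}\|_\infty)$. Since $\E e^{2sN\av{J_0}}\leq e^{CN}$, there is $B'$ with $\E[e^{sN\av{J_0}};\av{J_0}>B']\leq e^{-N}$. For small $g$ and $g_*$ we have $\mc G_L(J)\leq s\av{J_0}$ and $\mc G(n)-I(n)>-1$, so the event $\{\av{J_0}>B'\}$ is negligible. On its complement, conservation of mass gives $\sup_t[J_t]\leq2\gamma_*^{-d}B'$ for large $L$. Proposition \ref{prop:upper} applies again.
\end{proof}

\section{Conclusions and Future Work}\label{S:conclusions}
For the Schr\"odinger equation with phase noise, the action of \cite{GBE} always bounds the cost of a smooth path from above. It equals the cost of paths of finite action near kinetic solutions, and it can exceed the cost far from them.

Three questions remain open. The first is to find the true cost of an arbitrary path. Section \ref{S:example} shows that any formula must account for modulations of the spectrum along the lattice. The second is whether the a priori bound $B$ in Theorem \ref{thm:laplace} can be dropped when $\gamma_*=0$. The third is to remove \ref{A3}, and eventually the noise. For larger $\lambda$, the correctors of Section \ref{S:averaging} are no longer uniformly small, because $\psi$ can concentrate in physical space. A truncation in $x$ would then have to accompany the truncation in $k$ used here.

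\appendix
\section{On the Resonance Kernel}\label{A:kernel}
The function $\Omega\mapsto\log\frac\gamma{\gamma^2+\Omega^2}$ is Lipschitz with constant $1/\gamma$. So, for bounded $q$,
\begin{align}\label{eq:slow}
\text{moving }q\text{ by }\delta\leq C\gamma\text{ multiplies }w_q\text{ by }e^{O(\delta/\gamma)}.
\end{align}

\begin{lem}\label{lem:trilinear}
Let $a,b,c$ be distinct positions, $k\in\Lambda$ and $g,h\geq0$. Then
\begin{align*}
\sum_{q:k_a=k}w_q\,g(k_b)h(k_c)\leq C[h]\Big\langle\frac g{|\cdot-k|+\gamma}\Big\rangle\leq C[h]\av g^{1/2}[g]^{1/2},
\end{align*}
where $C$ depends only on $d$.
\end{lem}
\begin{proof}
Fix $k_a$ and $k_b$, and view $\Omega$ as a function of $k_c$. By \eqref{eq:slow}, averaging over balls of radius $\gamma$ gives
\begin{align*}
\frac1N\sum_{k_c}\frac{\gamma\,h(k_c)}{\gamma^2+\Omega^2}\leq C[h]\int_{|y|\leq2}\frac{\gamma\,dy}{\gamma^2+\Omega(y)^2}.
\end{align*}
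If $s_a\neq s_b$, then $\Omega$ is affine, with a gradient of length $2|k_a-k_b|$. The integral is then at most $C/(|k_a-k_b|+\gamma)$. If $s_a=s_b$, then $\pm\Omega(y)=2|y-y_0|^2-\text{const}$, with $y_0=(k_a+k_b)/2$. The integral is then at most $C$, by polar coordinates and $d\geq2$. This proves the first inequality.

For $\gamma\leq\varrho\leq C$, a dyadic decomposition of the ball of radius $\varrho$ about $k$ gives
\begin{align*}
\Big\langle\frac g{|\cdot-k|+\gamma}\Big\rangle\leq C[g]\varrho^{d-1}+\frac{\av g}\varrho\leq C[g]\varrho+\frac{\av g}\varrho.
\end{align*}
For $\varrho<\gamma$, the last term alone is a bound. Take $\varrho=(\av g/[g])^{1/2}$.
\end{proof}

\begin{lem}\label{lem:kernel}
Let $\Xi\in C(D^4)$. Then $k\mapsto\int\Xi\,\kappa(k,dq)$ is continuous. With $\zeta(k)=(-1)^{Lk^{(1)}}$,
\begin{align*}
\sum_{q:k_1=k}w_q\,\Xi(q)-\int\Xi\,\kappa(k,dq)\to0,\qquad\sum_{q:k_1=k}w_q\,\zeta_1\zeta_i\,\Xi(q)\to0\quad(i=2,3,4),
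\end{align*}
uniformly in $k\in\Lambda$ and in $\Xi$ in a compact set. For every $k\in D$, the measure $\kappa(k,\cdot)$ is nonzero, and its marginal in $k_i$, $i=2,3,4$, has a density at most $C/|k_i-k|$.
\end{lem}
\begin{proof}
The measures $\frac{\gamma\,du\,du'}{\gamma^2+4(u\cdot u')^2}$ converge vaguely to $\sigma$. To see this, integrate first in $u'$ and use the integrable bound $C/|u|$. By \eqref{eq:slow} and $\gamma L\to\infty$, the lattice measures $\sigma_L=\sum_{u,u'\in L^{-1}\Z^d}w_q\delta_{(u,u')}$ have the same limit. For the same reason, the restriction of $\sigma_L$ to each of the four classes defined by $(\zeta(u),\zeta(u'))$ converges to $\sigma/4$.

Let $k^L\to k$. The functions $(u,u')\mapsto(\Xi\1_{D^4})(k^L,k^L+u+u',k^L+u,k^L+u')$ are uniformly bounded and have a common compact support. They converge locally uniformly outside the set where $k+u$, $k+u'$ or $k+u+u'$ lies on $\partial D$. This closed set is $\sigma$-null, because a sphere meets a hyperplane in a null subset of the hyperplane. So their integrals against $\sigma_L$ and against $\sigma$ both converge to $\int\Xi\,\kappa(k,dq)$. This gives the continuity and the first limit. The second follows because $\zeta_1\zeta_i$ equals $\zeta(u)$, $\zeta(u')$ or $\zeta(u)\zeta(u')$. The total masses are bounded, which gives uniformity in $\Xi$.

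The bound on the marginals is the limit of the first inequality of Lemma \ref{lem:trilinear} with $h=1$. Finally, choose small nonzero orthogonal vectors $u,u'$, with $u\cdot k<0$ and $u'\cdot k<0$ if $k\neq0$. Then $(u,u')$ lies in the support of $\sigma$, and $k+u$, $k+u'$ and $k+u+u'$ are interior points of $D$. So $\kappa(k,\cdot)\neq0$.
\end{proof}

\section{On Bohr Sets}\label{A:bohr}
The two lemmas below are cellwise versions of the standard counting and weak regularity lemmas; see \cite{FrK} and, for the arithmetic setting, \cite{Green}. Write $|f|_2=\|f^2\|_\ell^{1/2}$.

\begin{lem}\label{lem:counting}
Let $(a,b,c,e)$ be a permutation of $(1,2,3,4)$ and $k\in\Lambda$. For all $f,g,h:\Lambda\to\R$,
\begin{align*}
\Big|\sum_{q:k_a=k}w_q\,f(k_b)g(k_c)h(k_e)\Big|\leq C\Big(\|f\|_U+\frac\ell\gamma|f|_2\Big)|g|_2\,|h|_2.
\end{align*}
\end{lem}
\begin{proof}
Extend all functions by zero outside $\Lambda$. Since $\cos\alpha=\int_{-1}^1\1_{\cos\alpha>y}\,dy-1$, we have $|\sum_{k'\in Q}f(k')e^{ik'\cdot x}|\leq CV\|f\|_U$ for every cell $Q$ and every $x$.

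Restrict the sum to $k_b\in Q$ and $k_c\in Q'$. Then $k_e$ lies in a union of boundedly many cells. Without the weight, the sum is an average over $x$ of a product of three exponential sums. By Plancherel's identity it is at most $CV^2\|f\|_U|g|_2|h|_2$. By the Cauchy--Schwarz inequality, the sum of the absolute values is at most $CV^2|f|_2|g|_2|h|_2$. By \eqref{eq:slow}, the weight equals a constant $w_{Q,Q'}$ times $1+O(\ell/\gamma)$. Finally, \eqref{eq:slow} and the integral bound in the proof of Lemma \ref{lem:trilinear} give $\sum_{Q,Q'}V^2w_{Q,Q'}\leq C$.
\end{proof}

\begin{lem}\label{lem:regularity}
\begin{enumerate}[label=(\roman*)]
\item Each cell contains at most $CV^C$ Bohr sets.
\item Let $|f^j|\leq K$ for $j=1,2,3$, let $\delta>0$, and let $r_0\geq3K^2/\delta^2$ be an integer. Every partition in $\mathfrak P_r$ has a refinement $\mc R\in\mathfrak P_{r+r_0}$ with $\|f^j-f^j_{\mc R}\|_U\leq\delta$ for $j=1,2,3$. Here $f_{\mc R}$ is the average of $f$ over the atoms of $\mc R$.
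\end{enumerate}
\end{lem}
\begin{proof}
(i) Write the points of the cell as $k_0+j/L$ with $j\in\{0,\dots,\ell L-1\}^d$. A Bohr set has the form $\{j:\operatorname{dist}(j\cdot\xi+\alpha,2\pi\Z)<y\}$ with $(\xi,\alpha,y)\in[0,2\pi]^{d+2}$. It depends only on the position of this point relative to the $O(V^2)$ hyperplanes $j\cdot\xi+\alpha\pm y\in2\pi\Z$ that meet the cube. These hyperplanes define $O(V^{2d+4})$ faces.

(ii) We work in one cell $Q$. Suppose that $|\sum_S(f^j-f^j_{\mc R})|>\delta V$ for some $j$ and some Bohr set $S\subset Q$. Cut the current partition $\mc R$ along $S$. By orthogonality and the Cauchy--Schwarz inequality, the energy $V^{-1}\sum_j\sum_Q(f^j_{\mc R})^2$ increases by more than $\delta^2$. The energy is at most $3K^2$, so the procedure stops after at most $r_0$ steps.
\end{proof}

\end{document}
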